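\documentclass{llncs}

\usepackage{latexsym,amsfonts,amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\go}{\mathtt{go}}
\newcommand{\sto}{\mathtt{stop}}
\newcommand{\We}{\mathtt{W}}
\newcommand{\So}{\mathtt{S}}
\newcommand{\inn}[1]{{#1}^{\circ}}

\title{Generic Nilpotency of Cellular Automata\\ Is Harder in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
  A cellular automaton (CA) is generically nilpotent if a comeagre set
  of configurations converges to one uniform configuration. In
  dimension 1, T\"orm\"a characterised these CA by means of blocking
  words and proved that they form a $\Sigma^0_2$-complete class. He
  left open whether this extends to higher dimensions. We show that it
  does not: generic nilpotency is $\Pi^0_3$-complete in every
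  dimension $d\geq2$, and so is the density of equicontinuous points.
  We also obtain a generically nilpotent 2D CA whose cells have a
  positive probability of never reaching the limit state, under every
  Bernoulli measure of full support. This is impossible in
  dimension~1. The construction develops the erosion and infiltration
  method of Sablik and Theyssier.
\end{abstract}

\section{Introduction}

The simplest thing a cellular automaton can do is to forget its
initial configuration. It is \emph{nilpotent} if all configurations
reach the same uniform one after a fixed number of steps. This
property behaves in the same way in all dimensions. It is always
$\Sigma^0_1$-complete~\cite{kari}, and it always follows from the
seemingly weaker assumption that every orbit converges to that
configuration~\cite{guillonrichard,salo}.

A larger class appears if we only ask that \emph{most} orbits
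converge, in the sense of Baire category. Milnor~\cite{milnor} defined
the \emph{generic limit set} of a dynamical system as the smallest
closed set that attracts a comeagre set of points, and Djenaoui and
Guillon~\cite{djenaoui} studied it for CA. T\"orm\"a~\cite{torma}
calls a CA \emph{generically nilpotent} when this set is a single
point. For 1D CA he proved that:
\begin{itemize}
\item generic nilpotency is characterised by the existence of a
  suitable blocking word;
\item the class of generically nilpotent CA is $\Sigma^0_2$-complete.
\end{itemize}
The proof uses the fact that a blocking word cuts the line into two
independent halves. T\"orm\"a leaves open whether his results hold in
dimension 2 and above~\cite[Section~6]{torma}.

We settle this question. In every dimension $d\geq2$, generic
nilpotency is $\Pi^0_3$-complete (Theorem~\ref{thm:main}). So it
admits no $\Sigma^0_2$ characterisation, by blocking patterns or by
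any other means. The same construction shows that almost
equicontinuity is $\Pi^0_3$-complete for $d\geq 2$, and that generic
nilpotency no longer implies almost sure convergence
(Proposition~\ref{prop:measure}).

Our starting point is the work of Sablik and Theyssier~\cite{st}, who
showed that K\r{u}rka's dichotomy between sensitivity and
equicontinuous points~\cite{kurka} fails in the plane. In their CA,
local rules \emph{erode} any finite pattern down to well-separated
rectangular obstacles, and particles placed arbitrarily far away
\emph{infiltrate} the pattern by going round these obstacles. We keep
this scheme. The closest complexity result is due to Favereau and
Salo~\cite{favereau}: sensitivity is $\Pi^0_2$-complete in dimension 1
and $\Sigma^0_3$-complete in higher dimensions. By K\r{u}rka's
dichotomy this also makes almost equicontinuity $\Sigma^0_2$-complete
in dimension 1. From dimension 2 on, non-sensitivity is strictly
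weaker than both properties studied here.

The new difficulty is that our obstacles must themselves disappear,
since every cell has to converge. An obstacle must therefore hand the
protection of its interior over to a larger one, although the initial
configuration can imitate any signal that the larger one might send. A
known way to defeat such imitations is to compare age
counters~\cite{dpst,dh}. We proceed differently: each obstacle
inspects its successor itself. Section~\ref{sec:core} gives the
construction, and Section~\ref{sec:dim} draws the consequences.

\section{Definitions}

Let $\A$ be a finite set of states. We give the set $\A^{\Z^d}$ of
\emph{configurations} the product topology. A \emph{pattern} $u$
assigns states to finitely many cells, and $[u]$ is the set of
configurations that extend it. A CA is a map $F:\A^{\Z^d}\to\A^{\Z^d}$
given by a uniform local rule. Distances in $\Z^d$ are taken in the
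maximum norm, and $B_n=[-n,n]^d$. For adjacency and connectedness in
$\Z^2$, each cell has four neighbours.

$\bullet$ $F$ is \emph{generically nilpotent} if there is a state $q$
such that $F^t(x)$ converges to the uniform configuration $q^{\Z^d}$
for a comeagre set of $x$. The generic limit set is
shift-invariant~\cite{djenaoui}, so this says exactly that it is a
singleton.

$\bullet$ $x$ is an \emph{equicontinuous point} if for each cell $z$
the sequence $(F^t(y)_z)_{t\geq0}$ is the same for all $y$ in some
neighbourhood of $x$. The CA is \emph{almost equicontinuous} if such
points are dense.

\begin{proposition}
  \label{prop:criteria}
  Let $F$ be a CA of any dimension.
  \begin{enumerate}
  \item $F$ is generically nilpotent if and only if there is a state
    $q$ such that every pattern has an extension $v$ for which
    \[\exists T\ \forall t\geq T\ \forall y\in[v]:\ F^t(y)_0=q.\]
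  \item $F$ is almost equicontinuous if and only if every pattern has
    an extension $v$ such that, for all $t$, the map
    $y\mapsto F^t(y)_0$ is constant on $[v]$.
  \end{enumerate}
  Both properties are $\Pi^0_3$, and the first implies the second.
\end{proposition}
\begin{proof}
  The sets $C_T=\{y:\forall t\geq T,\ F^t(y)_0=q\}$ are closed. If
  their union is comeagre, then the union of their interiors is dense
  by Baire's theorem. This is the condition in 1. Conversely, if this
  open set is dense, its translates have a comeagre intersection, on
  which orbits converge to $q^{\Z^d}$.

  For 2, let $U$ be the open set of points near which
  $(F^t(y)_0)_{t\geq0}$ is constant. The equicontinuous points form
  the intersection of the translates of $U$, so they are dense if and
  only if $U$ is.

  For fixed $t$ and $v$, the conditions on $[v]$ are decidable, which
  gives the upper bounds. Finally, a pattern $v$ as in 1 can be
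  extended so as to fix the first $T$ states of the origin as
  well.\qed
\end{proof}

As in~\cite{st}, the \emph{lift} of a 2D CA to dimension $d$ applies
it separately to each plane $\Z^2\times\{z\}$. The successive states
of the origin then depend only on the plane through the origin. Hence,
by Proposition~\ref{prop:criteria}, a CA has either of the two
properties if and only if its lift has it.

\section{The Core Construction}
\label{sec:core}

Fix a function $e:\N\to\N$ such that $e(k)$ is computable in space
$O(k)$. We build a 2D CA $F_e$ that is generically nilpotent if and
only if $e(k)\to\infty$. It has four components:
\begin{itemize}
\item \emph{walls}, which form hollow rectangular obstacles and are
  never created;
\item \emph{rays}, by which an obstacle reveals its presence;
\item \emph{worms}, which carry commands from far away along rays and
  walls;
\item \emph{probes}, with which an obstacle inspects its surroundings.
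\end{itemize}

The wall of an obstacle stores a list of rectangles, to be thought of
as the former obstacles that it has replaced. An obstacle dissolves
once it has checked that it lies inside a larger one which has taken
over its list. Just before dissolving, an obstacle of width $k$ visits
all of its interior except the listed rectangles of width less than
$e(k)$. A cell whose smallest former obstacle has width $n$ is thus
disturbed again only by obstacles with $e(k)\leq n$.

\subsection{Definition}

\paragraph{Rectangles and plans.}
A \emph{rectangle} is a set $R=[a_1,b_1]\times[a_2,b_2]$ with
$b_1-a_1\geq9$ and $b_2-a_2\geq 9$. Its \emph{width} is
$w(R)=b_1-a_1$ and its \emph{corner} is $(b_1,b_2)$. We write
$\partial R$ for the cells on its four sides, and
$\inn{R}=R\setminus\partial R$. A cell is \emph{east of $R$} if its
first coordinate exceeds $b_1$. We compare rectangles by the
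lexicographic order of their corners. So if $Q\leq R$, no cell east of
$R$ belongs to $Q$.

A \emph{plan} for $R$ is a finite set $D$ of rectangles contained in
$\inn{R}$ such that the boundaries of the rectangles of $D\cup\{R\}$
are pairwise at distance at least $5$. Two members of $D$ are nested
or disjoint. The plan \emph{induced} on a member $Q$ consists of the
members contained in $\inn{Q}$. If any members are removed from
$\inn{R}$, what remains is connected. When all are removed, we call it
the \emph{gap} of $D$. ``Maximal member'' always refers to inclusion.

Fix a standard self-delimiting binary code for lists of integers. A
binary word written on $\partial R$, read clockwise from the corner,
\emph{encodes} the plan whose coordinates relative to the corner are
listed by a prefix of the word. If there is no such plan, it encodes
the empty plan.

\medskip
A state of $F_e$ has one entry for each component. The state in which
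all four are blank is denoted by $0$. A configuration is \emph{finite}
if all but finitely many of its cells are in state $0$.

\paragraph{Walls.}
A \emph{wall cell} carries a bit and one of eight labels, naming the
four sides and the four corners of a rectangle. A wall cell labelled
as a north-east corner is a \emph{core}. The \emph{drawing} of $R$ has
the corresponding labels on $\partial R$ and is blank elsewhere. A
wall cell is \emph{correct} if the labels in the $9\times9$ square
centred on it form a pattern of some drawing. Incorrect wall cells are
erased. A core can also be erased by a probe, as described below. The
wall component changes in no other way.

Given an initial configuration, an \emph{obstacle} is a rectangle $R$
such that, at time $0$, the cells of $\partial R$ are labelled as in
the drawing of $R$ and are correct. Its plan is the one encoded by its
bits. It \emph{stands} as long as its core has not been erased.

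\paragraph{Rays.}Wall cells carry no ray. A cell that is not a wall cell at time $t$
carries a ray at time $t+1$ if and only if, at time $t$, its west
neighbour is a core or carries a ray.

\paragraph{Worms.}
This component imitates von Neumann's constructing
arm~\cite{neumann}. A non-blank entry consists of an arrow, $\We$
(west) or $\So$ (south), and at most one \emph{letter} among
$\We,\So,\go,\sto$. A letter is \emph{free} or \emph{bound}. It is
bound on a wall cell, and once bound it stays bound.

At each step every letter is sent to the neighbour indicated by the
arrow of its cell. It is \emph{received} if no other letter is sent to
that neighbour and if, in case it is bound, the neighbour is a wall
cell or carries a ray. Otherwise it is lost. The component is then
updated as follows.
\begin{itemize}
\item A cell that receives nothing becomes blank.
\item A non-blank cell that receives a letter keeps its arrow and
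  holds that letter.
\item A blank cell that receives $\We$ or $\So$ consumes it and adopts
  it as its arrow.
\item A blank cell that receives $\go$ or $\sto$ consumes it and stays
  blank. If the cell is a core, it \emph{executes} that command.
\end{itemize}

\paragraph{Probes.}
A core may carry a \emph{root}, and a non-wall cell may carry a
\emph{node}. Roots and nodes hold a list of children, a work symbol,
and possibly a \emph{head} in one of finitely many states. The
children of a node are among its four neighbours. The children of a
root are among two cells: the \emph{porch}, immediately east of the
core, and the \emph{hearth}, immediately south-west of it.

A node also holds a pointer to its parent and an angle
$\theta\in\Z/8\Z$, counted in quarter turns. It is \emph{supported} if
the cell it points to carries a root or a node that lists it. When the
parent is a node, we require in addition that $\theta\bmod4$ is the
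direction of the step from the parent, and that $\theta$ differs from
the angle of the parent by $-1$, $0$ or $1$. Unsupported nodes are
deleted. Finally, a node keeps a \emph{record}. For each cell within
distance $2$, it remembers whether, since the node was created, this
cell has ever been a wall cell, carried a ray, or carried a root.

A root is deleted when its core is erased or executes $\sto$. A core
without a root that executes $\go$ acquires a childless root with a
head in the initial state. A head on a root or on a supported node
reads the cells within distance $2$, rewrites the work symbol, changes
state, and may do one of the following:
\begin{itemize}
\item move to its parent, or to a child that it supports;
\item create a supported child, with no head and no children, on a
  non-wall cell that has no node (a new node on the porch faces east,
  and one on the hearth faces west);
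\item erase the core on which it sits, or on whose hearth it sits.
\end{itemize}
Moves onto another head, and competing moves or creations on one cell,
are cancelled. A head disappears with the node or root that carries
it.

\paragraph{The program.}
A \emph{run} of an obstacle $P$ is the life of a head created by $\go$
at the core of $P$. The nodes of a run form a tree that no other head
can enter. None of them is deleted before the root is. To
\emph{occupy} a cell means to create a node there, unless the run
already has one. If this fails because of another probe, the head
halts, that is, it does nothing more. The program is the following.
\begin{enumerate}
\item \emph{Search.} Starting from the porch, occupy in breadth-first
  order the accessible non-wall cells east of the root. Stop at the
  first one whose east neighbour is labelled as an east side. Halt if
  there is none.
\item \emph{Tour.} Follow this wall, occupying the cells along its
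  inner side. Halt unless it closes up into the drawing of a rectangle
  $S$ with the root in $\inn{S}$. Read the plan of $S$. Let
  $Q_1<\dots<Q_m$ be its maximal members and $G$ its gap.
\item \emph{Comparison.} Occupy $G$, and check that:
  \begin{itemize}
  \item $G$ contains no wall cell;
  \item the root is at the corner of some $Q_j$;
  \item for each $i\geq j$, the cells of $\partial Q_i$ carry the
    drawing of $Q_i$ and encode the plan induced on $Q_i$.
  \end{itemize}
  If a check fails, go to the hearth of $S$, erase the core of $S$ and
  halt. Otherwise we have $P=Q_j$.
\item \emph{Watch.} Wait for more than $10|S|^2$ steps, then visit the
  whole tree, root included. Halt unless the cores of
  $S,Q_j,\dots,Q_m$ are still present and the records show:
  \begin{itemize}
  \item no wall cell on $\partial Q_i$ for $i<j$;
  \item no ray in the two easternmost columns of any $Q_i$;
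  \item no root at the cores of $S,Q_{j+1},\dots,Q_m$.
  \end{itemize}
\item \emph{Sweep.} Starting from the hearth of $P$, occupy all cells
  of $\inn{P}$ that lie in no member of the plan of $P$ of width less
  than $e(w(P))$.
\item \emph{Exit.} Return to the root and erase the core of $P$.
\end{enumerate}

A head can traverse its tree depth-first and use it as a Turing tape.
With a few marks and counters it can compute the coordinates of its
nodes. Steps 1 and 2 need only logarithmic space until the tour is
closed. From then on the tree has at least $|\partial S|-8$ nodes, and
all remaining computations need space $O(|\partial S|)$. So finitely
many states and work symbols suffice, and $F_e$ can be computed from a
linear-space machine for $e$. Heads that are present at time $0$ may
be in any state, on any tree. We assume nothing about their behaviour.

\subsection{Erosion and Infiltration}

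We first describe the walls and the probes that have lost their root.
The next two lemmas hold for every initial configuration.

\begin{lemma}[walls]
  \label{lem:walls}
  \begin{enumerate}
  \item If each cell of $\partial R$ is labelled as in the drawing of
    $R$ at some time $\geq1$, then $R$ is an obstacle.
  \item No other wall cell is within distance $4$ of the boundary of
    an obstacle. A standing obstacle has its entire boundary.
  \item Let $\Omega$ be finite. Suppose that at some time all wall
    cells of $\Omega$ are correct and none is adjacent to a wall cell
    outside $\Omega$. Then they form the boundaries of standing
    obstacles.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Wall cells are never created, and incorrect ones are erased at once.
  This gives 1.

  A correct cell sees in its window one straight or L-shaped piece of
  wall, running from border to border, and nothing else. For a cell on
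  the boundary of an obstacle, that piece belongs to the obstacle. The
  labels in the window therefore cannot change until a cell of this
  boundary is erased, and the first such cell must be the core. This
  gives 2.

  In 3, each wall cell has a unique clockwise successor and
  predecessor, so the wall cells form simple closed curves that only
  turn right. These are boundaries of rectangles, with sides of length
  at least $9$ because no window contains two corners. They are
  obstacles by 1, or by definition if the time is $0$.\qed
\end{proof}

In particular, rays and free letters cannot cross the boundary of a
standing obstacle. Heads can do so only through a root at its core.

\begin{lemma}[decay]
  \label{lem:decay}
  Consider a set of at most $a$ nodes, each of which is unsupported or
  supported by a node of the set. After $2a$ steps these nodes have
  disappeared, and so have all their descendants created in the
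  meantime.
\end{lemma}
\begin{proof}
  Supported nodes cannot form a cycle. The angle condition excludes
  cycles of length $2$. A longer cycle would be a simple polygon,
  whose turns add up to $\pm4$, and this is not $0$ modulo $8$.

  Give depth $1$ to unsupported nodes, and to any other node the depth
  of its parent plus $1$. Depths are initially at most $a$ and
  decrease by $1$ at each step. So after $s$ steps, a node of the
  $g$-th generation of new descendants has depth at most $a-s+g$. A
  new node must receive a head before it can create a child, hence
  $g\leq(s+1)/2$. For $s\geq2a$ the bound is less than $1$.\qed
\end{proof}

In the rest of this subsection configurations are finite. An obstacle
is \emph{final} if it stands forever. The next lemma is our version of
the infiltration lemma of~\cite{st}.

\begin{lemma}[infiltration]
  \label{lem:infil}
  Let $x$ be finite. After some time, its orbit contains no letter and
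  its wall cells are those of the final obstacles.

  Moreover, let $P$ be a final obstacle, $\alpha\in\{\go,\sto\}$ and
  $n,T\in\N$. There are a finite $x'$ equal to $x$ on $B_n$ and a time
  $T'\geq T$ such that:
  \begin{itemize}
  \item before time $T'$, the two orbits differ only in the worm
    component;
  \item in the orbit of $x'$, the core of $P$ executes $\alpha$ at
    time $T'$, and no letter is left afterwards.
  \end{itemize}
\end{lemma}
\begin{proof}
  A cell acquires an arrow only by consuming a letter, and letters are
  never created. So only finitely many cells ever have an arrow. Since
  letters move west or south at each step, they all disappear. The
  wall component is eventually constant, and Lemma~\ref{lem:walls}
  then describes it. From some time on, each remaining core emits an
  unbroken ray that extends to the next wall, or without bound if it
  meets none.

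  Start at the core of $P$ and follow its ray. If the ray meets an
  obstacle, it does so on the west side from outside or on the east
  side from inside. In both cases we can go north, and then east if
  necessary, along the boundary to the core of that obstacle. Follow
  its ray in turn, and so on. The successive cores lie further and
  further east, so the last ray meets no wall. Stop on its row at a
  very large abscissa $L$. Reversing this route gives a path
  $p_1,\dots,p_s$ of west and south steps that ends at the core of
  $P$.

  For $i<s$ let $\ell_i$ be the direction from $p_i$ to $p_{i+1}$, and
  let $\ell_s=\alpha$. Obtain $x'$ by writing the free letters
  $\ell_1,\dots,\ell_s$, with arrows $\We$, on the $s$ cells
  immediately east of $p_1$, in this order. By induction, $\ell_i$ is
  received by $p_h$ at time $i+h-1$ for $h\leq i$, and is consumed by
  $p_i$. Indeed, if $L$ is large, the letters of $x$ are gone and the
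  walls and rays along the route are settled before the first wall
  cell is reached. From that cell on, the route consists of wall cells
  and cells carrying a ray, so bound letters are received. The worm
  affects the other components only through its last letter.\qed
\end{proof}

We refer to this operation as \emph{sending} $\alpha$ to $P$. Call a
finite configuration \emph{calm} if its orbit eventually contains no
root and no node. Call it \emph{flat} if no final obstacle contains
another.

\begin{lemma}[one run]
  \label{lem:run}
  Let $x$ be calm. Let $S$ be a final obstacle that contains other
  final obstacles, none of which contains a further one, and let $P$
  be the least of them. If $\go$ is sent to $P$ late enough, then the
  run erases either the core of $S$ in step 3 or the core of $P$ in
  step 6.

  The second case occurs if the final obstacles inside $S$ are exactly
  the maximal members $Q\geq P$ of the plan of $S$, and carry the
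  induced plans.
\end{lemma}
\begin{proof}
  There is no other probe, and we may assume that every ray in
  $\inn{S}$ comes from a final obstacle. From the porch of $P$ one
  reaches the east side of $S$ by going east and passing north of each
  obstacle in the way. The search cannot enter these obstacles, so
  steps 1 and 2 find $S$. Under the additional hypothesis the checks
  of step 3 succeed. It remains to prove that whenever they succeed,
  so does step 4.

  Since $G$ has no wall cell, each obstacle inside $S$ is contained in
  some $Q_i$. If $i<j$, it would be less than $Q_j=P$, which is
  excluded. So the $Q_i$ with $i<j$ contain no wall cell. They contain
  no ray either, because all rays in $\inn{S}$ are east of $P$. For
  $i\geq j$, the obstacle $Q_i$ has no other obstacle inside it, hence
  no ray. Thus step 4 succeeds, and nothing hinders steps 5 and
  6.\qed
\end{proof}

\begin{lemma}[erosion]
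  \label{lem:erosion}
  For every finite $x$ and every $n$, some calm and flat configuration
  equals $x$ on $B_n$.
\end{lemma}
\begin{proof}
  Once the letters are gone, no root is created. If some root persists
  forever, send a late $\sto$ to its obstacle. This lowers the number
  of persistent roots. When there is none left, all nodes disappear by
  Lemma~\ref{lem:decay}, and the configuration is calm.

  If it is not flat, choose a final obstacle $S$ that contains another
  one and is minimal with this property. Apply Lemma~\ref{lem:run},
  then make the configuration calm again. This lowers the number of
  final obstacles, so the process terminates.\qed
\end{proof}

\begin{lemma}[enclosure]
  \label{lem:enclosure}
  Let $x$ be calm and flat, and let $n,T\in\N$. For every large enough
  $k$ there is a calm configuration, equal to $x$ on $B_n$, such that:
  \begin{itemize}
  \item its only final obstacle is a square $S$ of width $k$ with
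    $B_n\subset\inn{S}$;
  \item the plan of $S$ consists of the final obstacles of $x$ and the
    members of their plans;
  \item each final obstacle of $x$ carries out a complete sweep after
    time $T$;
  \item from some time on, $\inn{S}$ is entirely in state $0$.
  \end{itemize}
\end{lemma}
\begin{proof}
  In the orbit of $x$, everything but the rays stays in a bounded box.
  Add to $x$ the drawing of a square $S$ of width $k$ that surrounds
  this box and $B_n$ at a large distance. The required family is a
  plan for $S$ by Lemma~\ref{lem:walls}. Its code has length
  $O(\log k)$, so we can write it on $\partial S$. The new obstacle
  only emits and absorbs rays, and the configuration is still calm.

  Send $\go$ to the final obstacles of $x$ in increasing order, each
  time late enough. By Lemma~\ref{lem:run}, each of them sweeps and
  exits. Their walls, probes and rays then disappear.\qed
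\end{proof}

\subsection{Replacing an Obstacle by a Larger One}

We now return to arbitrary initial configurations, and show that
nothing outside an obstacle can make it dissolve unsafely.

Let $S$ be an obstacle whose plan has maximal members $Q_1<\dots<Q_m$
and gap $G$, and let $1\leq j\leq m+1$. We say that $S$ is \emph{sound
  with index $j$} at a given time if it stands, its core carries no
root, and the following hold.
\begin{enumerate}
\item[(i)] The wall cells of $\inn{S}$ are those of $Q_j,\dots,Q_m$,
  which are standing obstacles and carry the induced plans.
\item[(ii)] All other cells of $\inn{S}\setminus G$ are in state $0$.
\item[(iii)] There is no free letter in $\inn{S}$. Every ray in
  $\inn{S}$ is east of $Q_j$, and there is none if $j=m+1$.
\item[(iv)] The roots and nodes in $\inn{S}$, if any, belong to a
  single run of $Q_j$, which has found $S$ and is in step 4.
\end{enumerate}
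A standing obstacle with no root at its core and with $\inn{S}$ in
state $0$ is called \emph{empty}. It is sound with index $m+1$.

\begin{lemma}[inspection]
  \label{lem:inspection}
  Suppose that a run of $P$ passes step 4. Then the rectangle $S$ that
  it found is an obstacle, and at some time during step 4 it is sound
  with the index $j$ for which $P=Q_j$.
\end{lemma}
\begin{proof}
  Let $a=|S|$, let $t_0$ be the time at which step 3 ends, and put
  $t_1=t_0+10a^2$. The head visits its whole tree after $t_1$. So this
  tree is in place throughout $[t_0,t_1]$, and its records cover that
  interval. By Lemma~\ref{lem:walls}, $S$ and $Q_j,\dots,Q_m$ are
  obstacles, and they stand until $t_1$. The nodes of the run fill
  $G$. There are no others, since the search stayed east of $P$ and
  could not enter a standing obstacle.

  Let $\Omega$ be one of the sets $Q_i$ with $i<j$, or $\inn{Q_i}$
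  with $i\geq j$. We show that $\Omega$ is in state $0$ at time $t_1$.

  \emph{Walls.} The wall component of $\Omega$ changes at most $a$
  times. It is therefore constant during one of the first $a+1$
  periods of $a$ steps that follow $t_0$. During this period the wall
  cells of $\Omega$ are correct. None is adjacent to a wall cell
  outside $\Omega$, by the records if $i<j$ and by
  Lemma~\ref{lem:walls} if $i\geq j$. So they form obstacles. If there
  were any, the ray of an easternmost one would reach the last two
  columns of $Q_i$ within the period, and would be recorded. Hence
  $\Omega$ has no wall cell from time $t_2=t_0+a(a+1)$ on. This gives
  (i).

  \emph{Rays and worms.} From time $t_2+a$ on, every ray in $\inn{S}$
  was emitted by one of $Q_j,\dots,Q_m$. It is east of $Q_j$ and
  outside the standing obstacles, hence not in $\Omega$. Free letters
  cannot enter $\inn{S}$, and those initially there have been lost,
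  consumed or bound by time $a$. This gives (iii). From time $t_2+a$
  on, the cells of $\Omega$ receive no letter, so their worm component
  becomes blank.

  \emph{Probes.} During $[t_2,t_1]$, no node of $\Omega$ is supported
  by a root or by a node outside $\Omega$. Indeed, the run has no node
  in $\Omega$, there is no core in $\Omega$, and the cores of
  $Q_{j+1},\dots,Q_m$ carry no root. By Lemma~\ref{lem:decay},
  $\Omega$ has no node from time $t_2+2a$ to time $t_1$.

  Since $t_2+2a<t_1$, we obtain (ii) and (iv) at time $t_1$. The
  records show that the core of $S$ carries no root at that time.\qed
\end{proof}

\begin{lemma}[protection]
  \label{lem:protection}
  Suppose that $S$ is sound with index $j$ at time $t$.
  \begin{enumerate}
  \item From then on, the core of $S$ can only be erased in step 6 of
    a run of $S$ started after $t$.
  \item From then on, and as long as $S$ stands, a cell of $\inn{Q_i}$
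    differs from $0$ only if it carries a node created in a sweep of
    $S$, or in a sweep of $Q_i$ with $i\geq j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $a=|S|$. After time $t$, and while $S$ stands, every head in $S$
  belongs to a run of $S,Q_j,\dots,Q_m$. A run of $S$ enters $\inn{S}$
  only in step 5. By Lemma~\ref{lem:inspection}, $\inn{S}$ has no wall
  cell by then, and during step 5 the head erases nothing.

  We prove by induction on time that, for $i\geq j$:
  \begin{enumerate}
  \item[(A)] the core of $Q_i$ can only be erased in step 6 of a run
    of $Q_i$, and if $i>j$ this happens at least $10a^2$ steps after
    the core of $Q_{i-1}$ was erased;
  \item[(B)] a run of $Q_i$ creates nodes only in $G$ during steps 1
    to 4, finds no rectangle other than $S$, and fails no check of
    step 3.
  \end{enumerate}

  Assume that these have held so far, and consider a head of a run of
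  $Q_i$ that is still present. By Lemma~\ref{lem:decay}, its root was
  present at most $2a$ steps ago. Then $Q_{i+1},\dots,Q_m$ still
  stand, by (A). So does $Q_i$. Otherwise its core would have been
  erased by another run, which began after our root was deleted and
  lasted more than $10a^2$ steps.

  The search of this run is confined to the cells east of $Q_i$. It
  therefore avoids $Q_1,\dots,Q_i$, and it cannot enter
  $Q_{i+1},\dots,Q_m$. It stays in $G$, where the only east side that
  can be met from the west is that of $S$. The tour finds $S$. By (i),
  $G$ has no wall cell and the later obstacles carry the induced
  plans, so no check of step 3 fails. This is (B). In particular the
  head never erases a core from a hearth. It erases its own core only
  after a watch of more than $10a^2$ steps during which, if $i>1$,
  there was no wall cell on $\partial Q_{i-1}$. This is (A). Assertion
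  1 follows as well.

  For 2, take a cell $z\in\inn{Q_i}$. It is in state $0$ at time $t$
  and never becomes a wall cell. By (B), only the stated sweeps can
  put a node on it.

  Consider a ray in $\inn{S}$. Either it was emitted by some $Q_h$
  with $h\geq j$, or it was already present at time $t$, in which case
  we set $h=j$. The ray is east of $Q_h$, so it cannot reach $z$ if
  $i\leq h$. It is absorbed less than $a$ steps after the core of
  $Q_h$ is erased, at the latest. If $i>h$, then $Q_i$ stands until
  that time by (A), and shields $z$. So $z$ never carries a ray. As
  all letters in $\inn{S}$ are bound, $z$ never receives one.\qed
\end{proof}

\begin{lemma}[succession]
  \label{lem:succession}
  Suppose that $S$ is empty at time $t$. There is a finite or infinite
  sequence of obstacles $S=S_0,S_1,\dots$ such that:
  \begin{enumerate}
  \item $S_n$ is a member of the plan of $S_{n+1}$ and carries the
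    induced plan;
  \item if the sequence is finite, its last term stands forever;
  \item after time $t$, a cell in the interior of a member of the plan
    of $S$ differs from $0$ only if it carries a node created in a
    sweep of some $S_n$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $t_0=t$, and suppose that $S_n$ is sound at time $t_n$. If it
  stands forever, we stop. Otherwise its core is erased at some time
  $\tau_n$ by one of its runs, started after $t_n$
  (Lemma~\ref{lem:protection}). By Lemma~\ref{lem:inspection}, this
  run found an obstacle $S_{n+1}$ that is sound at a time $t_{n+1}$
  with $t_n<t_{n+1}<\tau_n$. Moreover $S_n$ is a maximal member of its
  plan and carries the induced plan. This gives 1 and 2.

  Set $\tau_n=\infty$ for a last term. The intervals $[t_n,\tau_n)$
  then cover $[t,\infty)$. On each of them
  Lemma~\ref{lem:protection} applies to $S_n$, which gives 3.\qed
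\end{proof}

\subsection{Topological Dynamics Properties}

When $e$ tends to infinity, two successive enclosures protect the
origin for good.

\begin{proposition}
  \label{prop:good}
  If $e(k)\to\infty$, then $F_e$ is generically nilpotent, with limit
  state $0$.
\end{proposition}
\begin{proof}
  Let $u$ be a pattern. By Lemmas~\ref{lem:erosion}
  and~\ref{lem:enclosure}, some calm configuration in $[u]$ has a
  single final obstacle $Q$, with the origin in $\inn{Q}$. Choose a
  large $k$ such that $e(k')>w(Q)$ for all $k'\geq k$. Applying
  Lemma~\ref{lem:enclosure} again, we get $x\in[u]$ and a time $T$ at
  which an obstacle $S$ of width $k$ is empty, with $Q$ in its plan.

  This fact depends on finitely many cells of $x$. So it holds on a
  cylinder $[v]\subset[u]$. For $y\in[v]$, apply
  Lemma~\ref{lem:succession} to $S$. Each $S_n$ has width at least $k$
  and has $Q$ in its plan, so its sweeps avoid $Q$. Hence
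  $F_e^t(y)_0=0$ for all $t\geq T$. We conclude by
  Proposition~\ref{prop:criteria}.\qed
\end{proof}

In the opposite case, a wide obstacle leaves a trace that no
surrounding pattern can remove.

\begin{proposition}
  \label{prop:bad}
  If $e(k)\not\to\infty$, then $F_e$ is not almost equicontinuous.
\end{proposition}
\begin{proof}
  Choose $N$ such that $e(k)\leq N$ for infinitely many $k$. Let $Q$
  be a rectangle with $w(Q)\geq N$ and with the origin in $\inn{Q}$.
  Let $u$ consist of the drawing of $Q$, with bits encoding the empty
  plan, and of blanks in all other entries inside $Q$ and within
  distance $4$ of it. In every configuration of $[u]$, the obstacle
  $Q$ is empty at time $0$. We show that no $y\in[u]$ is an
  equicontinuous point.

  Let $B_n$ contain the domain of $u$. By Lemma~\ref{lem:erosion},
  some calm and flat $x_1$ equals $y$ on $B_n$. It has finitely many
  obstacles, so the sequence given by Lemma~\ref{lem:succession} for
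  $Q$ ends with a final obstacle. Either this obstacle is $Q$, or its
  plan contains $Q$ and has no member inside $Q$.

  Apply Lemma~\ref{lem:enclosure} to $x_1$, with a width $k$ such that
  $e(k)\leq N$. We get a calm and flat $x_2$, equal to $y$ on $B_n$,
  in whose orbit the origin is in state $0$ from some time $T$ on. The
  plan of its final obstacle $S$ contains $Q$ and has no member inside
  $Q$. So every member that contains the origin contains $Q$, and has
  width at least $N\geq e(w(S))$. A complete sweep of $S$ therefore
  occupies the origin.

  Apply Lemma~\ref{lem:enclosure} to $x_2$. We get $x_3$, also equal
  to $y$ on $B_n$, in whose orbit $S$ sweeps after time $T$. The
  orbits of $x_2$ and $x_3$ then differ at the origin. As $n$ is
  arbitrary, $y$ is not an equicontinuous point.\qed
\end{proof}

\section{Generic Nilpotency According to Dimension}
\label{sec:dim}

In dimension 1, both of our properties are $\Sigma^0_2$-complete
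\cite{torma,kurka,favereau}. We can now locate them in all other
dimensions.

\begin{theorem}
  \label{thm:main}
  Let $d\geq2$. For CA of dimension $d$, generic nilpotency and almost
  equicontinuity are both $\Pi^0_3$-complete. More generally, a class
  of CA is $\Pi^0_3$-hard if it contains all generically nilpotent CA
  and contains only almost equicontinuous CA.
\end{theorem}
\begin{proof}
  The upper bounds are in Proposition~\ref{prop:criteria}. Let $X$ be
  a $\Pi^0_3$ set. Finiteness of a recursively enumerable set is
  $\Sigma^0_2$-complete~\cite{rogers}. So there are uniformly
  recursively enumerable sets $V_{i,n}$ such that $i\in X$ if and only
  if $V_{i,n}$ is finite for every $n$.

  Given $i$, take a Turing machine that enumerates without repetition
  the pairs $(n,m)$ with $m\in V_{i,n}$, completing at most one pair
  per step. Put $e_i(k)=\min(n,k)$ if it completes a pair $(n,m)$ at
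  step $k$, and $e_i(k)=k$ otherwise. This function is computable in
  space $O(k)$, uniformly in $i$. It tends to infinity if and only if
  each $n$ occurs in finitely many pairs, that is, if and only if
  $i\in X$.

  By Propositions~\ref{prop:good} and~\ref{prop:bad}, the lift of
  $F_{e_i}$ to dimension $d$ is generically nilpotent if $i\in X$, and
  is not almost equicontinuous if $i\notin X$.\qed
\end{proof}

The change of dimension also has a purely dynamical consequence. Let
$F$ be a generically nilpotent 1D CA of radius $r$, with limit state
$q$. By Proposition~\ref{prop:criteria}, some word keeps $r$
consecutive cells in state $q$ from some time on, whatever surrounds
it. Under a Bernoulli measure of full support, almost every
configuration contains this word on both sides of the origin. The
whole future of the origin then depends on a finite window, and this
window extends to a configuration that converges to $q^{\Z}$. So
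almost every orbit converges. In the plane this fails.

\begin{proposition}
  \label{prop:measure}
  For each $d\geq2$ there is a generically nilpotent CA of dimension
  $d$, with limit state $0$, such that for every Bernoulli measure
  $\mu$ of full support
  \[\mu\bigl(\{x:\forall t\geq0,\ F^t(x)_0\neq0\}\bigr)>0.\]
\end{proposition}
\begin{proof}
  By lifting, it is enough to treat $d=2$. Take $F=F_e$ with $e(k)=k$.
  It is generically nilpotent by Proposition~\ref{prop:good}. Let
  $p<1$ be the probability that a given cell is a wall cell. Fix a
  rectangle $Q$ with its corner at the origin. For large $M$, let $u$
  be the pattern on $B_M$ made of the drawing of $Q$, blank in all
  other entries. On $[u]$, the obstacle $Q$ is empty at time $0$.

  The boundary of any larger obstacle containing $Q$ avoids $B_M$, so
  it has at least $M$ cells. At most $\ell^4$ rectangles with $\ell$
  boundary cells contain the origin. Conditionally on $[u]$, the
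  probability that such an obstacle exists is therefore at most
  $\sum_{\ell\geq M}\ell^4p^\ell$, which is less than $1$ for large
  $M$. When there is none, $Q$ stands forever by
  Lemma~\ref{lem:succession}, and the origin remains a wall cell.\qed
\end{proof}

\section{Future Work}

Our automata use many states and are far from any natural example.
This suggests looking for restrictions under which the 1D picture
survives:
\begin{itemize}
\item is generic nilpotency $\Sigma^0_2$ for 2D CA in which state $0$
  is permanent, or for freezing CA in general?
\item does Theorem~\ref{thm:main} hold with two states and an
  arbitrary neighbourhood?
\end{itemize}

The construction also uses the geometry of the plane, both for the
shape of the obstacles and to exclude cycles of nodes. It would be
interesting to know on which finitely generated groups generic
nilpotency implies almost sure convergence, and in particular whether
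the virtually cyclic groups are the only ones.

\begin{thebibliography}{10}

\bibitem{dh}
Delacourt, M., Hellouin de Menibus, B.:
\newblock Characterisation of limit measures of higher-dimensional
  cellular automata.
\newblock Theory of Computing Systems \textbf{61} (2017)

\bibitem{dpst}
Delacourt, M., Poupet, V., Sablik, M., Theyssier, G.:
\newblock Directional dynamics along arbitrary curves in cellular
  automata.
\newblock Theoretical Computer Science \textbf{412} (2011)

\bibitem{djenaoui}
Djenaoui, S., Guillon, P.:
\newblock The generic limit set of cellular automata.
\newblock arXiv:1808.08716 (2018)

\bibitem{favereau}
Favereau, J., Salo, V.:
\newblock Descriptive complexity of sensitivity of cellular automata.
\newblock arXiv:2504.05012 (2025)

\bibitem{guillonrichard}
Guillon, P., Richard, G.:
\newblock Nilpotency and limit sets of cellular automata.
\newblock In: MFCS. (2008)

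\bibitem{kari}
Kari, J.:
\newblock The nilpotency problem of one-dimensional cellular automata.
\newblock SIAM Journal on Computing \textbf{21} (1992) 571--586

\bibitem{kurka}
K\r{u}rka, P.:
\newblock Languages, equicontinuity and attractors in cellular
  automata.
\newblock Ergodic Theory and Dynamical Systems \textbf{17} (1997)
  417--433

\bibitem{milnor}
Milnor, J.:
\newblock On the concept of attractor.
\newblock Communications in Mathematical Physics \textbf{99} (1985)
  177--195

\bibitem{neumann}
von Neumann, J.:
\newblock Theory of Self-Reproducing Automata.
\newblock University of Illinois Press (1966)

\bibitem{rogers}
Rogers, H.:
\newblock Theory of Recursive Functions and Effective Computability.
\newblock McGraw-Hill (1967)

\bibitem{st}
Sablik, M., Theyssier, G.:
\newblock Topological dynamics of cellular automata: dimension matters.
\newblock Theory of Computing Systems \textbf{48} (2011),
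  arXiv:0811.2731

\bibitem{salo}
Salo, V.:
\newblock On nilpotency and asymptotic nilpotency of cellular automata.
\newblock EPTCS \textbf{90} (2012) 86--96

\bibitem{torma}
T\"orm\"a, I.:
\newblock Generically nilpotent cellular automata.
\newblock arXiv:2108.12925 (2021)

\end{thebibliography}

\end{document}
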